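\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\III}{\mathfrak{I}}
\newcommand{\redH}{\widetilde{H}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\KG}{\mathrm{KG}}

\begin{document}

\title[Beyond subadditivity of shifts]{Beyond subadditivity of shifts: Kneser graphs, odd cycles and homology of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

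\begin{abstract}
Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker proved that the multidegree of an $n$th syzygy of a monomial ideal is the least common multiple of two multidegrees of $i$th syzygies whenever $i\le n\le 2i$. We show that in characteristic $2$ such pairs form a graph of chromatic number at least $2i-n+2$. The bound is optimal, holds for all finite lattices, and has an analogue for $p$-tuples in characteristic $p$. For Boolean lattices it is the Lov\'asz--Kneser theorem. By controlling the odd cycles of the first of these graphs we then determine, over every field, the best possible bound for the third maximal shift $t_3$ in terms of $t_1$ and $t_2$. It is smaller than the subadditive bound $t_1+t_2$ unless $t_2-t_1$ divides $t_1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\III$ be a proper monomial ideal in $S=\KK[z_1,\dots,z_N]$, where $\KK$ is a field. The \defn{maximal shift} $t_i=t_i(S/\III)$ is the largest degree in which $\mathrm{Tor}^S_i(S/\III,\KK)$ is nonzero, and $t_i=0$ if this module vanishes. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW} proved the subadditivity inequality
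\begin{equation}\label{eq:sub}
t_{i_1+i_2}\le t_{i_1}+t_{i_2}.
\end{equation}
The problem goes back to \cite{EHU,ACI}, and the case $i_1=1$ is due to Herzog and Srinivasan \cite{HS}.

Behind \eqref{eq:sub} lies a theorem on lattices. For a finite lattice $\LLL$ and an element $x\ne\hat0$ put
\[
\beta_i(x)=\dim_\KK\redH_{i-2}\big((\hat0,x);\KK\big),\qquad B_i(\LLL)=\{x\ne\hat0 \mid \beta_i(x)\ne0\}.
\]
Thus $B_1(\LLL)$ is the set of atoms. The elements of $B_i(\LLL)$ are called $(i-1)$-synors in \cite{ABHMW}. If $\LLL$ is the LCM-lattice of $\III$, or a lower interval in it, then $\beta_i(x)$ is the multigraded Betti number $\beta_{i,x}(S/\III)$ by \cite{GPW}. We say that a list of elements \defn{spans} if its join is $\hat1$. Then \cite[Theorem 5.4]{ABHMW} reads as follows:
\begin{equation}\label{eq:old}
\begin{gathered}
\text{if $\hat1\in B_n(\LLL)$ and $1\le i_1,i_2\le n\le i_1+i_2$,}\\
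\text{then some pair in $B_{i_1}(\LLL)\times B_{i_2}(\LLL)$ spans.}
\end{gathered}
\end{equation}

\begin{Question}\label{q}
(a) The conclusion of \eqref{eq:old} is the same for every value of the surplus $i_1+i_2-n$. What does a positive surplus force?

(b) Is \eqref{eq:sub} the best bound for $t_{i_1+i_2}$ in terms of $t_{i_1}$ and $t_{i_2}$?
\end{Question}

Some numerical refinements are known under additional hypotheses. Dao and Vu \cite{DV} bound the regularity of linearly presented squarefree ideals. Abedelfatah \cite{Ab} proves $t_{a+b}\le t_a+\lceil(2t_1-1)b/2\rceil$ when $t_a$ is less than $a$ times the least degree of a generator. For an ideal generated by cubics with $t_2=5$, both his bound and \eqref{eq:sub} give $t_3\le8$. We will see that the truth is $t_3\le 7$.

Our first result answers Question \ref{q}(a) for equal degrees. Define the \defn{Kneser graph} $\KG_i(\LLL)$ on the vertex set $B_i(\LLL)$ by joining $x$ and $y$ if $x\vee y=\hat1$; loops are allowed. For $i_1=i_2=i$, statement \eqref{eq:old} says that this graph has an edge.

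\begin{Theorem}\label{thm:kneser}
Let $\KK$ have characteristic $p>0$ and let $\LLL$ be a finite lattice with $\redH_{n-2}\big((\hat0,\hat1);\KK\big)\ne0$. Let $1\le i\le n$ and $c\ge1$ satisfy
\[
(c-1)(p-1)\le pi-n .
\]
Then for every coloring of $B_i(\LLL)$ with $c$ colors there are elements $x_1,\dots,x_p$ of the same color, not necessarily distinct, with $x_1\vee\dots\vee x_p=\hat1$. In particular, if $p=2$ and $i\le n\le 2i$, then
\[
\chi\big(\KG_i(\LLL)\big)\ge 2i-n+2 .
\]
For all $p$ and all $i<n$, the bound on $c$ is best possible.
\end{Theorem}

For the Boolean lattice of rank $n$, the graph $\KG_i(\LLL)$ is the classical Kneser graph of $(n-i)$-subsets of an $n$-set. In this case the theorem is due to Lov\'asz \cite{Lo} for $p=2$, and to Sarkaria \cite{Sa} and Ziegler \cite{Zi} in general; see also \cite{AFL,LZ}. In characteristic $0$ the theorem holds for every prime $p$ for which the lower intervals have no $p$-torsion (Remark \ref{rem:char0}). We do not know whether this restriction is needed.

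Our second result holds over every field. It settles Question \ref{q}(b) for $(i_1,i_2)=(1,2)$, the first case with unequal degrees. Recall that $t_1<t_2\le 2t_1$ whenever $t_2\neq0$.

\begin{Theorem}\label{thm:third}
Let $d<e\le2d$ be positive integers. Put $\delta=e-d$ and write $d=\kappa\delta+\rho$ with $0\le\rho<\delta$. The largest value of $t_3$ among all monomial ideals with $t_1\le d$ and $t_2\le e$ is
\[
d+e-\left\lceil\frac{\min\{\rho,\delta-\rho\}}{\kappa+1}\right\rceil .
\]
In particular, $t_3=t_1+t_2>0$ forces $t_2-t_1$ to divide $t_1$.
\end{Theorem}

For instance, $t_1\le 3l$ and $t_2\le5l$ imply $t_3\le 15l/2$, whereas \eqref{eq:sub} gives $8l$.

The paper is arranged as follows. In \S\ref{sec:tensor} we compute the homology of tensor products of truncated synor complexes. This already gives, over every field and in all degrees, a version of the case $n=i_1+i_2$ of \eqref{eq:old} with multiplicities (Corollary \ref{cor:mult}). In \S\ref{sec:rotate} we let a cyclic group permute the tensor factors and prove Theorem \ref{thm:kneser}. In \S\ref{sec:odd} we relate the odd cycles of $\KG_2(\LLL)$ to the atoms of $\LLL$. Finally, \S\ref{sec:appl} contains a subadditivity theorem for several gradings at once and the proof of Theorem \ref{thm:third}.

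\section{Tensor products of synor complexes}\label{sec:tensor}

From here on $\LLL$ is a finite lattice with $\hat0\neq\hat1$. In this section $\KK$ is arbitrary.

An \defn{$\LLL$-graded complex} is a finite-dimensional chain complex $C$ over $\KK$ with decompositions $C_j=\bigoplus_{x\in\LLL}C_j^x$ such that $\partial C^x\subseteq\bigoplus_{y\le x}C^y$. It has subcomplexes $C^{\le u}=\bigoplus_{x\le u}C^x$ and $C^{<u}=\bigoplus_{x<u}C^x$. We put $C^\tp=C/C^{<\hat1}$. A chain map is \defn{filtered} if it respects the subcomplexes $C^{\le u}$; it then induces a map of the quotients $C^\tp$.

We grade a tensor product by placing $C^x\otimes E^y$ in degree $x\vee y$, so that
\[
(C\otimes E)^{\le u}=C^{\le u}\otimes E^{\le u}.
\]
This is the lattice form of Herzog's product of multigraded complexes \cite{He}.

\begin{Lemma}\label{lem:top}
If $H_j(C^{\le u})=0$ for all $u\in\LLL$ and all $j\le h$, then $H_j(C^\tp)=0$ for all $j\le h$.
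\end{Lemma}

\begin{proof}
We show by induction on $u$ that $C^{\le u}/C^{<u}$ has no homology in degrees at most $h$. A linear extension of $\LLL$ gives a filtration of $C^{<u}$ whose quotients are the complexes $C^{\le x}/C^{<x}$ with $x<u$. Hence $H_j(C^{<u})=0$ for $j\le h$. Now use the exact sequence $H_j(C^{\le u})\to H_j(C^{\le u}/C^{<u})\to H_{j-1}(C^{<u})$.
\end{proof}

We need two $\LLL$-graded complexes. The first is a \defn{synor complex} $F$ of $\LLL\setminus\{\hat0\}$, which exists by \cite[Proposition 3.2]{ABHMW}. After raising homological degrees by one, it has the following properties:
\begin{itemize}
\item $F_0=F_0^{\hat0}=\KK$, and for $j\geq1$ we have $F_j^{\hat0}=0$ and $\dim F_j^x=\beta_j(x)$ if $x\ne\hat0$;
\item $\partial F^x\subseteq F^{<x}$ for all $x$;
\item $F^{\le u}$ is acyclic for all $u\ne\hat0$.
\end{itemize}
In particular $\dim H_j(F^\tp)=\beta_j(\hat1)$. We write $F_{\le i}$ for the subcomplex formed by the homological degrees at most $i$.

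The second is the \defn{Taylor complex} $T$. It is the exterior algebra on symbols $e_a$, one for each atom $a$, and its differential is the derivation with $\partial e_a=1$. The basis element $e_A$ belonging to a set $A$ of atoms has $\LLL$-degree $\bigvee A$. Again $T^{\le\hat0}=\KK$, and $T^{\le u}$ is acyclic for $u\ne\hat0$. The multiplication $\mu\colon T^{\otimes r}\to T$ is a filtered chain map.

Since each $T^{\le x}$ with $x\ne\hat0$ is acyclic, the identity of $F_0=T_0$ extends, degree by degree, to a filtered chain map $\phi\colon F\to T$. We fix one.

\begin{Proposition}\label{prop:tensor}
Let $i_1,\dots,i_r\ge1$, put $h=i_1+\dots+i_r$, and let $G=F_{\le i_1}\otimes\dots\otimes F_{\le i_r}$. The map $\psi=\mu\circ\phi^{\otimes r}$ induces maps
\[
H_j(G^\tp)\longrightarrow H_j(T^\tp)
\]
that are bijective for $j<h$ and surjective for $j=h$. Moreover $\dim H_j(T^\tp)=\beta_j(\hat1)$ for all $j$.
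\end{Proposition}

\begin{proof}
The mapping cone $C$ of $\psi$ is $\LLL$-graded, and $C^{\le\hat0}$ is acyclic. Let $u\ne\hat0$. Then $T^{\le u}$ is acyclic, and $(F_{\le i})^{\le u}$ has homology only in degree $i$. By the K\"unneth formula $G^{\le u}$ has homology only in degree $h$, so $C^{\le u}$ has homology only in degree $h+1$. Lemma \ref{lem:top} gives $H_j(C^\tp)=0$ for $j\le h$, which is the first assertion. For the second, take $r=1$ and $i_1$ large.
\end{proof}

Comparing dimensions in degree $h$, we obtain a quantitative form of \cite[Theorem 1.2]{ABHMW}.

\begin{Corollary}\label{cor:mult}
For all $i_1,\dots,i_r\ge1$,
\[
\beta_{i_1+\dots+i_r}(\hat1)\le\sum_{\substack{x_1,\dots,x_r\neq\hat0\\ x_1\vee\dots\vee x_r=\hat1}}\beta_{i_1}(x_1)\cdots\beta_{i_r}(x_r).
\]
\end{Corollary}

\section{Rotating chains and the proof of the coloring theorem}\label{sec:rotate}

In this section $\KK$ has characteristic $p>0$ and $\hat1\in B_n(\LLL)$. If $i=n$, Theorem \ref{thm:kneser} holds with $x_1=\dots=x_p=\hat1$. So we assume $i<n\le pi$ and put
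\[
k=pi-n,\qquad D=\big((F_{\le i})^{\otimes p}\big)^\tp .
\]

Let $\tau$ be the cyclic permutation of the factors of a $p$th tensor power, with the usual Koszul signs. It is a chain map with $\tau^p=1$. Hence $D$ is a complex of modules over $R=\KK[\tau]/(\tau^p-1)=\KK[\tau]/(1-\tau)^p$. Put
\[
\nu_j=\begin{cases}1-\tau&\text{for even $j$,}\\(1-\tau)^{p-1}&\text{for odd $j$.}\end{cases}
\]
Then $\nu_j\nu_{j+1}=0$, and
\begin{equation}\label{eq:exact}
\ker\nu_j=\operatorname{im}\nu_{j+1}\quad\text{on every free $R$-module.}
\end{equation}
Since $T$ is graded commutative, $\mu\tau=\mu$. Therefore $\mu\nu_j=0$ and $\psi\nu_j=0$ for all $j$.

Alternating these operators with the boundary is the classical method of Smith theory. It underlies the chain-level proofs of Borsuk--Ulam and Kneser type theorems, as in \cite{Zi}. Here there is no sphere to work with, and $D$ need not be free over $R$. The next lemma deals with both points: the chains come from Proposition \ref{prop:tensor}, and the cochains come from a free quotient of a power of $T$.

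\begin{Lemma}\label{lem:ladder}
There are linear forms $\lambda_j\colon D_{n+j}\to\KK$ for $0\le j\le k$, and a cycle $\zeta\in D_{pi}$, such that
\[
\lambda_j\nu_j=\lambda_{j-1}\partial\quad(1\le j\le k),\qquad \nu_{k+1}\zeta=0,\qquad\lambda_k(\zeta)=1 .
\]
\end{Lemma}

\begin{proof}
\emph{The chains.} By Proposition \ref{prop:tensor} there is a cycle $\xi_0\in D_n$ such that $\psi(\xi_0)$ is not a boundary in $T^\tp$. Choose a linear form $\gamma$ on $T_n^\tp$ that vanishes on boundaries and has $\gamma\psi(\xi_0)=1$.

We construct $\xi_j\in D_{n+j}$ with $\partial\xi_j=\nu_{j-1}\xi_{j-1}$ for $1\le j\le k$. Suppose $\xi_0,\dots,\xi_{j-1}$ have been found. The chain $\nu_{j-1}\xi_{j-1}$ is a cycle: for $j=1$ because $\xi_0$ is one, and for $j>1$ because $\nu_{j-1}\nu_{j-2}=0$. It has degree $n+j-1<pi$ and is killed by $\psi$. By Proposition \ref{prop:tensor} it is a boundary, which gives $\xi_j$. For the same reason as before, $\zeta=\nu_k\xi_k$ is a cycle, and clearly $\nu_{k+1}\zeta=0$.

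\emph{The forms.} Let $E$ be the quotient of $(T_{\le i})^{\otimes p}$ by the span of those tensors $e_{A_1}\otimes\dots\otimes e_{A_p}$ for which $A_1\cup\dots\cup A_p$ does not span or has fewer than $n$ elements. This span is a $\tau$-stable subcomplex. Since $i<n$, no remaining basis tensor has $A_1=\dots=A_p$. As $p$ is prime, each $E_j$ is a free $R$-module.

The form $\gamma\mu$ is well defined on $E_n$. Indeed, in a tensor of degree $n$ whose union has fewer than $n$ elements two of the sets meet, so the product is zero. The form vanishes on boundaries and on the image of $\nu_1$, which is $\ker\nu_0$ by \eqref{eq:exact}. Hence $\gamma\mu=\lambda_0\nu_0$ for some linear form $\lambda_0$ on $E_n$.

Suppose $\lambda_0,\dots,\lambda_{j-1}$ have been found on $E$. Then
\[
\lambda_{j-1}\partial\,\nu_{j+1}=\lambda_{j-1}\nu_{j-1}\partial=0,
\]
because $\lambda_{j-1}\nu_{j-1}$ equals $\gamma\mu$ or $\lambda_{j-2}\partial$. So $\lambda_{j-1}\partial$ vanishes on $\ker\nu_j$, and it equals $\lambda_j\nu_j$ for some linear form $\lambda_j$ on $E_{n+j}$.

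The map $\phi^{\otimes p}$ induces an $R$-linear chain map $D\to E$. We pull the forms back along it and keep their names. Then
\[
\lambda_k(\zeta)=\lambda_k\nu_k\xi_k=\lambda_{k-1}\partial\xi_k=\lambda_{k-1}\nu_{k-1}\xi_{k-1}=\dots=\lambda_0\nu_0\xi_0=\gamma\psi(\xi_0)=1.\qedhere
\]
\end{proof}

A coloring with no monochromatic spanning tuple cuts the relevant part of $D$ into few free layers.

\begin{Lemma}\label{lem:layers}
Suppose $B_i(\LLL)$ is colored with $c$ colors so that no $p$ elements of one color, repetitions allowed, span. Put $q=(c-1)(p-1)$. Then there are $\tau$-stable subcomplexes
\[
0=D^{(0)}\subseteq D^{(1)}\subseteq\dots\subseteq D^{(q)}\subseteq D
\]
with $D_{pi}\subseteq D^{(q)}$, such that the chain groups and the cycle groups of every $D^{(l)}/D^{(l-1)}$ are free $R$-modules.
\end{Lemma}

\begin{proof}
The complex $D$ is the direct sum of the spaces $(F_{\le i})^{x_1}\otimes\dots\otimes(F_{\le i})^{x_p}$ over all spanning tuples $\mathbf x=(x_1,\dots,x_p)$. For a color $s$ let
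\[
I_s(\mathbf x)=\{\,j\mid x_j\text{ lies below or equals an element of color }s\,\}.
\]
By hypothesis $|I_s(\mathbf x)|\le p-1$ for every spanning tuple. The boundary map can only lower the entries of $\mathbf x$, so it can only enlarge $I_s(\mathbf x)$.

List the $q$ pairs $(s,t)$ with $1\le s\le c-1$ and $1\le t\le p-1$, in order of increasing $s$ and, for fixed $s$, of decreasing $t$. Let $D^{(l)}$ be the sum of the components whose tuple satisfies $|I_s(\mathbf x)|\ge t$ for one of the first $l$ pairs. This is a $\tau$-stable subcomplex.

A tuple that occurs in $D_{pi}$ has all its entries in $B_i(\LLL)$. They do not all have color $c$, so $I_s(\mathbf x)\ne\emptyset$ for some $s<c$. Hence $D_{pi}\subseteq D^{(q)}$.

Let $(s,t)$ be the $l$th pair. All tuples that occur in $D^{(l)}/D^{(l-1)}$ have $|I_s(\mathbf x)|=t$. So the boundary map of this quotient preserves the set $I_s(\mathbf x)$, and the quotient is a direct sum of subcomplexes indexed by the $t$-subsets of $\{1,\dots,p\}$. Since $p$ is prime and $0<t<p$, the group generated by $\tau$ permutes these summands freely. This proves the freeness of both the chain groups and the cycle groups.
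\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kneser}]
Suppose that some coloring with $c$ colors has no monochromatic spanning $p$-tuple. Take the data of Lemmas \ref{lem:ladder} and \ref{lem:layers}, and note that $q\le k$ by hypothesis. Each $D^{(l)}_j$ is an iterated extension of free $R$-modules, hence free.

We claim that for $l=q,q-1,\dots,0$ and $j=k-q+l$ there is a cycle $\zeta_l\in D^{(l)}_{n+j}$ with
\[
\nu_{j+1}\zeta_l=0\qquad\text{and}\qquad\lambda_j(\zeta_l)=1.
\]
For $l=q$ take $\zeta$. Suppose $\zeta_l$ has been found and $l\ge1$, so that $j\ge1$.

The image of $\zeta_l$ in $D^{(l)}/D^{(l-1)}$ is a cycle killed by $\nu_{j+1}$. By \eqref{eq:exact}, applied to the cycle group, it is $\nu_j$ times a cycle. Lift the latter to $\eta\in D^{(l)}$. Then $\partial\eta\in D^{(l-1)}$, and $\zeta_l-\nu_j\eta$ is an element of $D^{(l-1)}$ killed by $\nu_{j+1}$. By \eqref{eq:exact} again, we may add an element of $D^{(l-1)}$ to $\eta$ and assume $\zeta_l=\nu_j\eta$.

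Now $\zeta_{l-1}=\partial\eta$ is a cycle in $D^{(l-1)}$, and
\[
\nu_j\zeta_{l-1}=\partial\zeta_l=0,\qquad\lambda_{j-1}(\zeta_{l-1})=\lambda_j\nu_j\eta=\lambda_j(\zeta_l)=1 .
\]
This proves the claim. But $\zeta_0$ lies in $D^{(0)}=0$, a contradiction.

It remains to show that the bound is best possible. Let $i<n$, and let $c\geq 1$ be minimal with $(c-1)(p-1)>pi-n$; then $c-1\le i$. In the Boolean lattice on $\{1,\dots,n\}$ we have $\hat1\in B_n$, and $B_i$ consists of the $i$-subsets. Use Kneser's coloring: a set that omits an element of $\{1,\dots,c-1\}$ is colored by the least such element, and all other sets get color $c$. Sets of a color $s<c$ all omit $s$. The union of $p$ sets of color $c$ has at most
\[
(c-1)+p(i-c+1)=pi-(c-1)(p-1)<n
\]
elements. So no monochromatic $p$-tuple spans.
\end{proof}

\begin{Remark}\label{rem:char0}
Let $\KK$ have characteristic $0$ and let $p$ be any prime. By the universal coefficient theorem, $\hat1\in B_n(\LLL)$ over $\KK$ implies the same over $\mathbb F_p$. So the conclusion of Theorem \ref{thm:kneser} holds for the set $B_i(\LLL)$ computed over $\mathbb F_p$. If the integral homology of the intervals $(\hat0,x)$ has no $p$-torsion, this is also the set $B_i(\LLL)$ computed over $\KK$.
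\end{Remark}

\section{Odd cycles of synors}\label{sec:odd}

For $p=2$, $n=3$ and $i=2$, Theorem \ref{thm:kneser} says that $\KG_2(\LLL)$ has a closed walk of odd length. A short walk of this kind bounds $t_3$ in terms of $t_2$. We now show, over an arbitrary field, that in the absence of a short walk the atoms are arranged in a way that bounds $t_3$ in terms of $t_1$.

Let $\Gamma$ be the graph on the atoms of $\LLL$ in which two distinct atoms $a,b$ are adjacent if they lie in different components of $(\hat0,a\vee b)$. The join of the ends of an edge of $\Gamma$ belongs to $B_2(\LLL)$.

\begin{Lemma}\label{lem:conn}
For every $u\ne\hat0$, the atoms $a\le u$ induce a connected subgraph of $\Gamma$.
\end{Lemma}

\begin{proof}
We use induction on $u$. Let $a\ne b$ be atoms below $u$. If they lie in different components of $(\hat0,u)$, then $a\vee b=u$ and they are adjacent. Otherwise there is a sequence $a=x_0,x_1,\dots,x_l=b$ in $(\hat0,u)$ whose consecutive members are comparable. The atoms below each $x_s$ induce a connected subgraph, and consecutive subgraphs share a vertex.
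\end{proof}

The dichotomy below resembles the description by Frankl and F\"uredi \cite{FF} of triple systems in which every four points carry zero or two triples. We do not use their result.

\begin{Theorem}\label{thm:odd}
Let $\KK$ be any field and suppose $\hat1\in B_3(\LLL)$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] There is a list of four atoms any three of which span.
\item[(ii)] For some $j\ge1$ there is a list of $2j+1$ atoms any $j+2$ of which span, and $\KG_2(\LLL)$ has a closed walk of odd length at most $2j+1$.
\end{itemize}
Repetitions are allowed in the lists.
\end{Theorem}

\begin{proof}
If two atoms $a,b$ span, then $a,a,b,b$ is a list as in (i). Assume from now on that no two atoms span.

By Proposition \ref{prop:tensor} there is a nonzero linear form on $T_3^\tp$ that vanishes on boundaries. We regard it as an alternating function $g$ of three atoms. Only spanning triples can have a nonzero value. Fix an atom $v$ and put $f(a,b)=g(v,a,b)$. Since $g$ vanishes on $\partial(e_v\wedge e_a\wedge e_b\wedge e_{b'})$, we have
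\begin{equation}\label{eq:cocycle}
g(a,b,b')=f(a,b)+f(b,b')+f(b',a).
\end{equation}

Any two atoms $a,b$ are connected by a path of $\Gamma$ below $a\vee b\ne\hat1$. The function $g$ vanishes on triples from this path, so by \eqref{eq:cocycle} the value $f(a,b)$ is the sum of $f$ along it. As $g\ne0$, there is an edge $\{a^*,b^*\}$ of $\Gamma$ with $f(a^*,b^*)\ne0$.

Let $P$ and $Q$ be the sets of atoms below $v\vee a^*$ and below $v\vee b^*$, respectively. Neither set spans, so $f$ vanishes on $P\times P$ and on $Q\times Q$. For $a,a'\in P$ and $b,b'\in Q$, equation \eqref{eq:cocycle} becomes
\[
g(a,a',b)=f(a',b)-f(a,b),\qquad g(a,b,b')=f(a,b)-f(a,b').
\]
For $a\in P$ put $W(a)=\{b\in Q\mid f(a,b)\ne0\}$. We obtain two rules:
\begin{itemize}
\item[(R1)] if $b$ lies in exactly one of $W(a)$ and $W(a')$, then $a,a',b$ span;
\item[(R2)] if exactly one of $b,b'\in Q$ lies in $W(a)$, then $a,b,b'$ span.
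\end{itemize}
Note also that $W(v)=\emptyset$, that $b^*\in W(a^*)$, and that $v\in Q\setminus W(a)$ for every $a\in P$.

Suppose that $W(a)$ and $W(a')$ are incomparable for some $a,a'\in P$. Choose $b\in W(a)\setminus W(a')$ and $b'\in W(a')\setminus W(a)$. By (R1) and (R2), the list $a,a',b,b'$ satisfies (i).

Otherwise the distinct values of $W$ form a chain
\[
\emptyset=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_j,\qquad j\ge1.
\]
We show that (ii) holds for this $j$.

\emph{The atoms.} Choose $a_s\in P$ with $W(a_s)=W_s$ and $b_s\in W_s\setminus W_{s-1}$, and form the list
\[
a_0,\ b_1,\ a_1,\ b_2,\ a_2,\ \dots,\ b_j,\ a_j .
\]
Here $b_l\in W(a_s)$ if and only if $b_l$ precedes $a_s$. By (R1) and (R2), every subsequence of the shape $a,b,a$ or $b,a,b$ spans. So a subsequence that does not span changes letter at most once. It is therefore contained in one of the lists $a_0,\dots,a_s,b_{s+1},\dots,b_j$ or $b_1,\dots,b_s,a_s,\dots,a_j$, each of which has $j+1$ terms.

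\emph{The walk.} By Lemma \ref{lem:conn} there is a path of $\Gamma$ in $P$ from $v$ to $a^*$. Record the values of $W$ along it and erase loops from this sequence. We obtain distinct values
\[
\emptyset=M_0,\ M_1,\ \dots,\ M_r=W(a^*),\qquad 1\le r\le j,
\]
and edges $\epsilon_1,\dots,\epsilon_r$ in $P$ such that $W$ takes the values $M_{s-1}$ and $M_s$ on the two ends of $\epsilon_s$. Put $\epsilon_{r+1}=\{a^*,b^*\}$.

For $1\le s\le r$, the set $M_s$ is a nonempty proper subset of $Q$. By Lemma \ref{lem:conn} there is an edge $\eta_s$ in $Q$ with exactly one end in $M_s$. Both $\epsilon_s$ and $\epsilon_{s+1}$ have an end $a\in P$ with $W(a)=M_s$. Hence $\eta_s\cup\epsilon_s$ and $\eta_s\cup\epsilon_{s+1}$ span, by (R2). Finally, $\epsilon_1$ has an end $a$ with $W(a)=\emptyset$, and $a,a^*,b^*$ span by (R1). So $\epsilon_{r+1}\cup\epsilon_1$ spans. The joins of the edges
\[
\epsilon_1,\ \eta_1,\ \epsilon_2,\ \eta_2,\ \dots,\ \epsilon_r,\ \eta_r,\ \epsilon_{r+1}
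\]
thus form a closed walk of length $2r+1$ in $\KG_2(\LLL)$.
\end{proof}

\section{Applications}\label{sec:appl}

We return to a monomial ideal $\III$. If $\beta_{n,m}(S/\III)\ne0$ with $n\geq1$, we apply the preceding results to the interval $\LLL=[1,m]$ of its LCM-lattice.

By a \defn{grading} we mean an assignment of nonnegative real degrees to the variables. Subadditivity provides, for each single grading, an $i$th syzygy that carries at least a fraction $1/p$ of the degree of $m$, provided $i\le n\le pi$. Theorem \ref{thm:kneser} shows that one syzygy serves several gradings at once.

\begin{Theorem}\label{thm:gradings}
Let $\KK$ have characteristic $p>0$ and let $\beta_{n,m}(S/\III)\ne0$. Suppose $1\le i\le n$, $c\ge1$ and $(c-1)(p-1)\le pi-n$. For any $c$ gradings $\deg_1,\dots,\deg_c$ there is a divisor $x$ of $m$ with $\beta_{i,x}(S/\III)\ne0$ and
\[
\deg_s m\le p\deg_s x\qquad\text{for all }s=1,\dots,c .
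\]
For $i<n$, the bound on $c$ is best possible.
\end{Theorem}

\begin{proof}
Suppose not, and color each $x\in B_i(\LLL)$ by an index $s$ with $p\deg_sx<\deg_sm$. Theorem \ref{thm:kneser} gives $x_1,\dots,x_p$ of one color $s$ with least common multiple $m$. Then $\deg_sm\le\sum_l\deg_sx_l<\deg_sm$, which is absurd.

For sharpness, let $c\geq1$ be minimal with $(c-1)(p-1)>pi-n$, and take $\III=(z_1,\dots,z_n)$ and $m=z_1\cdots z_n$. For $s<c$ let $\deg_s$ be the exponent of $z_s$, and let $\deg_c$ be the total degree in $z_c,\dots,z_n$. A monomial $x$ as in the theorem would be squarefree of degree $i$ and divisible by $z_1\cdots z_{c-1}$. Then $p\deg_cx=p(i-c+1)<n-c+1=\deg_cm$.
\end{proof}

We now use the standard grading. The following observation turns Theorem \ref{thm:odd} into inequalities.

\begin{Lemma}\label{lem:count}
Let $x_1,\dots,x_l$ be divisors of a monomial $m$, any $h+1$ of which have least common multiple $m$. Then $(l-h)\deg m\le\sum_s\deg x_s$.
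\end{Lemma}

\begin{proof}
For each variable, at most $h$ of the $x_s$ have a smaller exponent than $m$.
\end{proof}

The extremal ideals are the familiar Gorenstein monomial ideals of codimension three; compare \cite{BH}.

\begin{Example}\label{ex:polygon}
Let $j\ge1$. For $s\in\mathbb Z/(2j+1)$ let $y_s=z_s^{w_s}$, with distinct variables $z_s$ and exponents $w_s\ge1$. Let $\III$ be generated by the $2j+1$ monomials
\[
m_s=y_sy_{s+1}\cdots y_{s+j-1}.
\]
Label the vertices of a $(2j+1)$-gon by the $m_s$ in cyclic order, and label each cell by the least common multiple of its vertices. The edges then carry the products of $j+1$ consecutive $y_s$, and the $2$-cell carries the product of all $y_s$.

Consider a monomial $u$ that is not divisible by some $y_s$. The generators dividing $u$ correspond to windows of length $j$ in the path formed by the other $2j$ indices. Any two such windows overlap or abut, so all windows between them also give divisors of $u$. Hence the cells whose labels divide $u$ form a path or the empty complex. For all other $u$ they form the whole polygon.

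By \cite[Proposition 1.2]{BS}, the polygon supports a free resolution of $S/\III$. It is minimal because labels increase strictly with the cells. So $t_1$ and $t_2$ are the largest sums of $j$ and of $j+1$ cyclically consecutive $w_s$, respectively, and $t_3=\sum_sw_s$.

For these ideals $\KG_2(\LLL)$ is a cycle of length $2j+1$. For $j\geq2$ it contains no triangle, so Theorem \ref{thm:kneser} cannot be proved by finding a classical Kneser graph inside $\KG_i(\LLL)$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Put
\[
\Phi=\sup_{j\ge1}\ (2j+1)\min\Big\{\frac dj,\frac e{j+1}\Big\}.
\]
Note that $\kappa\ge1$, because $\delta\le d$. The minimum equals $e/(j+1)$ for $j\le\kappa$ and $d/j$ for $j>\kappa$. The expression under the supremum therefore increases for $j\le\kappa$ and decreases for $j\ge\kappa+1$. Its values at $\kappa$ and $\kappa+1$ are
\[
\frac{2\kappa+1}{\kappa+1}\,e=d+e-\frac{\rho}{\kappa+1},\qquad\frac{2\kappa+3}{\kappa+1}\,d=d+e-\frac{\delta-\rho}{\kappa+1}.
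\]
So the supremum is attained, and the number in the theorem is $\lfloor\Phi\rfloor$. Taking $j=d$ shows that $\Phi\ge2d+1$.

\emph{The upper bound.} Let $t_1\le d$, $t_2\le e$ and $\beta_{3,m}(S/\III)\ne0$. Apply Theorem \ref{thm:odd} to $[1,m]$. In case (i), Lemma \ref{lem:count} with $l=4$ and $h=2$ gives $\deg m\le2d<\Phi$.

In case (ii), Lemma \ref{lem:count} with $l=2j+1$ and $h=j+1$ gives
\[
\deg m\le\frac{2j+1}{j}\,d .
\]
Let the closed walk have length $2r+1$, where $r\le j$. Among any $r+1$ of its positions, two are cyclically consecutive. So Lemma \ref{lem:count} with $l=2r+1$ and $h=r$ gives
\[
\deg m\le\frac{2r+1}{r+1}\,e\le\frac{2j+1}{j+1}\,e .
\]
Hence $\deg m\le\Phi$ in both cases.

\emph{Sharpness.} Put $M=\lfloor\Phi\rfloor$ and choose $j$ at which the supremum is attained. From $2d+1\le\Phi\le(2+1/j)d$ we get $j\le d$, and so $M\ge2j+1$. The integers
\[
w_s=\Big\lfloor\frac{(s+1)M}{2j+1}\Big\rfloor-\Big\lfloor\frac{sM}{2j+1}\Big\rfloor
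\]
are therefore positive. They have period $2j+1$, and the sum over a period is $M$. Any $l$ consecutive ones have sum at most $\lceil lM/(2j+1)\rceil$. By the choice of $j$, this is at most $d$ for $l=j$ and at most $e$ for $l=j+1$. The ideal of Example \ref{ex:polygon} then has $t_1\le d$, $t_2\le e$ and $t_3=M$.
\end{proof}

Together with \eqref{eq:sub}, the gain carries over to all odd homological degrees.

\begin{Corollary}\label{cor:odd}
Let $t_2\ne0$, put $\delta=t_2-t_1$, and write $t_1=\kappa\delta+\rho$ with $0\le\rho<\delta$. Then for all $l\ge1$,
\[
t_{2l+1}\le t_1+l\,t_2-\left\lceil\frac{\min\{\rho,\delta-\rho\}}{\kappa+1}\right\rceil .
\]
\end{Corollary}

\begin{proof}
By \eqref{eq:sub} we have $t_{2l+1}\le t_3+(l-1)t_2$. Now apply Theorem \ref{thm:third}.
\end{proof}

We have proved optimality only for $l=1$, and we have not been able to decide the following.

\begin{Question}
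(a) Does $\chi(\KG_i(\LLL))\ge2i-n+2$ hold over every field whenever $\hat1\in B_n(\LLL)$ and $i\le n\le2i$?

(b) Does every monomial ideal satisfy $t_5\le\frac52t_2$? By \eqref{eq:sub} this would give $t_n\le\frac n2t_2$ for all $n\ge4$, with equality for complete intersections generated in a single degree. Theorem \ref{thm:third} shows that this inequality fails for $n=3$.
\end{Question}

\begin{thebibliography}{99}

\bibitem{Ab} A.~Abedelfatah, \emph{Maximal shifts below the Taylor bound}, arXiv:2609.32135.

\bibitem{ABHMW} K.~Adiprasito, A.~Bj\"orner, J.~Hakavuori, M.~Margaritis and V.~Welker, \emph{Subadditivity of shifts, Eilenberg--Zilber shuffle products and homology of lattices}, arXiv:2404.16643.

\bibitem{AFL} N.~Alon, P.~Frankl and L.~Lov\'asz, \emph{The chromatic number of Kneser hypergraphs}, Trans. Amer. Math. Soc. \textbf{298} (1986), 359--370.

\bibitem{ACI} L.~L.~Avramov, A.~Conca and S.~B.~Iyengar, \emph{Subadditivity of syzygies of Koszul algebras}, Math. Ann. \textbf{361} (2015), 511--534.

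\bibitem{BS} D.~Bayer and B.~Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{On multigraded resolutions}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 245--257.

\bibitem{DV} H.~Dao and T.~Vu, \emph{Regularity of linearly presented squarefree monomial ideals}, arXiv:2406.10595.

\bibitem{EHU} D.~Eisenbud, C.~Huneke and B.~Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. \textbf{128} (2006), 573--605.

\bibitem{FF} P.~Frankl and Z.~F\"uredi, \emph{An exact result for $3$-graphs}, Discrete Math. \textbf{50} (1984), 323--328.

\bibitem{GPW} V.~Gasharov, I.~Peeva and V.~Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. \textbf{6} (1999), 521--532.

\bibitem{He} J.~Herzog, \emph{A generalization of the Taylor complex construction}, Comm. Algebra \textbf{35} (2007), 1747--1756.

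\bibitem{HS} J.~Herzog and H.~Srinivasan, \emph{A note on the subadditivity problem for maximal shifts in free resolutions}, in: Commutative Algebra and Noncommutative Algebraic Geometry II, MSRI Publ. \textbf{68}, Cambridge Univ. Press, 2015.

\bibitem{LZ} C.~Lange and G.~M.~Ziegler, \emph{On generalized Kneser hypergraph colorings}, J. Combin. Theory Ser. A \textbf{114} (2007), 159--166.

\bibitem{Lo} L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{Sa} K.~S.~Sarkaria, \emph{A generalized Kneser conjecture}, J. Combin. Theory Ser. B \textbf{49} (1990), 236--240.

\bibitem{Zi} G.~M.~Ziegler, \emph{Generalized Kneser coloring theorems with combinatorial proofs}, Invent. Math. \textbf{147} (2002), 671--691.

\end{thebibliography}

\end{document}
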